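# Individual Stability in Hedonic Diversity Games with Any Number of Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hedonic diversity game each agent has a type and ranks coalitions by the share of her own type. Individually stable partitions were known to exist with two types and, under single-peaked preferences, when all agents have different types. We treat any number k of types with strict single-peaked preferences. First, a polynomial-time algorithm finds an individually stable partition after excluding at most max(k−3, 0) agents, whatever the population size. In particular, every three-type game has such a partition. Second, for every k, nobody needs to be excluded if ideal shares have the form 1/m.

## 1. Introduction

Bredereck, Elkind and Igarashi [1] introduced hedonic diversity games to study group formation among people with different attitudes to diversity. Their main positive result is that an individually stable partition exists when there are two types and preferences are single-peaked. They asked for an extension to more types.

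We use the extension of Boehmer and Elkind [2], called a *k-HDG*: there are k types, and each agent cares only about the share of her own type in her coalition. A partition is *individually stable* if no agent can gain by going alone, or by joining a coalition whose members all weakly gain from her arrival.

### Previous results

- **Two types.** Individually stable partitions exist for single-peaked preferences [1], and indeed for all preferences [2].
- **All types distinct.** These are the anonymous hedonic games. Bogomolnaia and Jackson [3] proved existence for single-peaked preferences. Without single-peakedness existence fails [3], already with 15 agents [4].
- **Preferences over the full composition.** If agents may care about the shares of all types, existence fails for three types [2]. Ganian et al. [5] classify the parameterized complexity of deciding existence in that model.
- **Dynamics.** If all agents maximize their own share, or all minimize it, there is a potential function for any number of types (Alimi et al. [6]). With strict single-peaked preferences, individual deviations can cycle even for two types (Brandt, Bullinger and Wilczynski [4]).

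To our knowledge, no existence theorem for heterogeneous single-peaked preferences was known between the two extremes of two types and all types distinct, even for k = 3.

### New results

Throughout, preferences are strict and single-peaked, as in [1]. Agents of the same type may have different preferences.

**Theorem 1.** *Given a k-HDG, one can find in polynomial time a set of at most max(k−3, 0) agents and an individually stable partition of the game without them. In particular, every game with at most three types has an individually stable partition.*

**Theorem 2.** *Let k be arbitrary. Suppose that each agent either has an ideal share of the form 1/m, where the positive integer m may depend on the agent, or prefers share 1 to share 1/2. Then the game has an individually stable partition.*

The case k = 2 of Theorem 1 is the existence theorem of [1]. The case of Theorem 2 in which all types are distinct is the theorem of [3] for strict preferences. We do not settle whether exclusions are ever necessary when k ≥ 4 and peaks are arbitrary, and we claim no polynomial algorithm for Theorem 2.

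The new difficulty is the following. In the anonymous setting, an agent who finds her coalition too large vetoes every newcomer. With types, she may welcome a newcomer of her own type, who nearly doubles her share. That newcomer can then be drawn out of a coalition that seemed settled.

Processing agents by decreasing peak, and the rule for filling vacancies below, adapt ideas of [3]. Coalitions with a single minority member come from [1].

## 2. Preliminaries

There are n agents and k nonempty types. The *dilution* of agent i in a coalition S is the reciprocal of her share:

|S| / (number of members of S of i's type).

Agent i has a linear order ≻ᵢ on D = {a/b : 1 ≤ b ≤ a ≤ n}. It increases strictly up to a peak and decreases strictly after it. A single-peaked order given only on the attainable values extends to D with the same peak. We write x ≽ᵢ y if x ≻ᵢ y or x = y.

We use the following fact repeatedly, together with its mirror image.

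**(P)** If x < y and y ≻ᵢ x, then i's peak exceeds x. She prefers every value in (x, y] to x, and she prefers x to every smaller value.

Let pᵢ be i's favourite *integer* dilution.

A coalition *offers* x to a type if its members would all accept a newcomer of that type and the newcomer would get dilution x. The empty coalition offers 1. A partition is *stable* (short for individually stable) if no agent strictly prefers an offer to her type from another coalition to her current dilution.

A coalition is *rainbow* if its members have distinct types. A rainbow coalition S is *open* if pᵢ > |S| for all i ∈ S. For a rainbow coalition S of size s:

- **(R1)** S offers s+1 to the types it lacks if and only if it is open.
- **(R2)** If s ≥ 2, the only possible offer to the type of a member j is (s+1)/2, and it requires (s+1)/2 ≻ⱼ s. By (P), this is impossible if pⱼ ≥ max(s, 3).

## 3. Proof of Theorem 1

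For k = 1 the singleton partition is stable, so assume k ≥ 2.

### 3.1 Stars

Put v₀ = 1 and vₘ = (m+1)/m for m ≥ 1. An *m-star* consists of m *guests* of one type and one *host* of another type. The guests have dilution vₘ and the host has dilution m+1.

An agent is *m-keen* if she prefers vₘ to each of v₀, …, vₘ₋₁. For m ≥ 2 such an agent has peak below 2, so her favourite integer is at most 2.

Consider an m-star whose guests are all m-keen. It offers vₘ₊₁ to the guests' type exactly when all guests are (m+1)-keen and the host h has p_h ≥ m+2. We then say it has a *vacancy* of value vₘ₊₁.

If m ≥ 2, the star makes no offer to any other type. Such a newcomer would give the guests dilution (m+2)/m ≥ vₘ₋₁, which they like less than vₘ.

### 3.2 The algorithm

Initially all agents are *free*, and a set called the *pool* is empty. An agent stops being free when she enters the pool or a coalition. The *count* of a type is its number of agents in the pool. An agent taken from the pool in steps (b)–(d) is a *recruit*. Ties are broken arbitrarily.

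For each *level* λ = n, n−1, …, 2, do the following.

**(a)** While some free agent prefers a vacancy for her type to each of v₀, …, v_{λ−1}, she fills her best vacancy.

**(b)** Consider in turn each free agent i with pᵢ = λ. If the pool contains at least λ−1 types other than hers, she becomes a *leader*: she forms a coalition with one recruit from each of the λ−1 other types with the largest counts. Otherwise she enters the pool.

**(c)** If λ ≥ 3, repeat the following while possible. Take λ−1 free (λ−1)-keen agents of one type, such that the pool contains another type. Form a star with these guests, recruiting the host from the other type with the largest count.

**(d)** If λ = k, then while the pool contains all k types, form a coalition with one recruit of each type.

We regard a pair formed in (b) at level 2 as a 1-star whose guest is the leader. Thus a star formed at level λ has λ−1 guests, all (λ−1)-keen, and its vacancy, if any, has value v_λ.

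After level 2, split the pool into *columns* using Lemma 4 below. This is where agents are excluded. Make each remaining free agent a singleton. Finally, each singleton in turn fills her best vacancy if she prefers it to being alone. The algorithm runs in polynomial time.

**Lemma 3.** *Suppose a star formed at level λ has a vacancy. Then, apart from its guests, no agent of their type who was free at the start of level λ is λ-keen. If the vacancy is filled, the star makes no further offers.*

*Proof.* The host has favourite integer at least λ+1, so she was in the pool throughout step (c) of level λ+1. The λ−1 guests are λ-keen and were free then. One more such agent would have allowed that step to continue. This proves the first claim.

An agent who fills the vacancy either was free at the start of level λ or has favourite integer greater than λ. In both cases she is not λ-keen. She prefers v_λ to v₀, so she prefers some vⱼ with 1 ≤ j < λ to v_λ. By (P), she refuses a further guest. The original guests are λ-keen, so they refuse all other types. ∎

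**Lemma 4.** *After excluding at most max(k−3, 0) agents, the final pool can be split in polynomial time into open rainbow coalitions, called columns, such that:*

1. *the type sets of the columns are nested;*
2. *if an agent was recruited at level λ, every column lacking her type has size less than λ.*

*Proof.* Let the *final phase* begin just after the later of two events: the end of step (d) at level k, and the last entry into the pool (if there is one). Let λ₀ ≤ k be the level at that moment.

At that moment the pool has fewer than λ₀ types, and all its members have favourite integer at least λ₀. Afterwards counts only decrease. Hence every rainbow subset of the final pool is open, and property 2 is automatic for agents recruited before the final phase.

We need one observation about steps (b) and (c).

**(∗)** When type c is recruited at level λ, fewer than λ types have a larger count just before the coalition is formed.

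Indeed, all those types appear in the new coalition, as does c, and the coalition has at most λ types.

Let Cⱼ be the set of types with final count at least j. For each j ≥ 1 with Cⱼ ≠ ∅, define a set Kⱼ as follows. Say that a coalition *drops at j* if it is formed in the final phase and lowers some count from j to j−1.

- If no coalition drops at j, put Kⱼ = Cⱼ.
- Otherwise take the last coalition that drops at j. Let Kⱼ be the set of types whose count exceeded j just before it was formed. If there are none, let Kⱼ consist of any one type in Cⱼ.

In all cases Cⱼ₊₁ ⊆ Kⱼ ⊆ Cⱼ, so the sets Kⱼ are nested. For each j form a column with type set Kⱼ, and exclude the rest of the pool.

A type loses at most one agent, and does so only if its final count is some j and it lies in Cⱼ∖Kⱼ. Suppose someone is excluded, and take the least j with Kⱼ ≠ Cⱼ. Some type's count fell below j in the final phase, and that type loses nobody. A type in the smallest column also loses nobody, and its final count is at least j. These are two distinct types among the at most k−1 present at the start of the phase. So at most k−3 agents are excluded.

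For property 2, let an agent of type c be recruited into a coalition S at level λ in the final phase, and suppose c ∉ Kⱼ.

If S or a later coalition drops at j, the last such coalition has level at most λ. Then (∗) gives |Kⱼ| < λ.

Otherwise, the count of c just before S was not j. If it exceeded j, then it exceeded j at all earlier times in the phase and never fell below j afterwards, which gives c ∈ Kⱼ. So it was less than j. All types of Cⱼ then had larger counts, and (∗) gives |Kⱼ| ≤ |Cⱼ| < λ. ∎

### 3.3 Stability

We first list the offers in the final partition.

A coalition formed in (b) is not open. If it has size at least 3, it makes no offer by (R2). If it is a pair, its leader refuses every type but her own.

A coalition formed in (d) contains all types and makes no offer by (R2). For k = 2 this uses that its members have favourite integer at least 3. That holds because after any entry at level 2 the pool has only one type.

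Together with Lemmas 3 and 4, this leaves three kinds of offer:

- the value 1;
- the value |C|+1, from a column C to the types it lacks;
- the values of vacancies, which are less than 2.

Filling a vacancy benefits the incumbents. So it suffices to compare these offers with the dilution each agent had when she was placed.

**Leaders and recruits with pᵢ ≥ 3.** Such an agent, placed at level λ, has dilution λ with 2 ≤ λ ≤ pᵢ. She wants no value below 2. A leader has her favourite integer. A recruit is offered only integers at most λ, by Lemma 4.

**All other agents placed during a level λ.** Such an agent has pᵢ ≤ 2 and was free at the start of level λ. She weakly prefers her dilution to each of v₀, …, v_{λ−1}. These include 1 and 2, so she wants no integer. She wants no vacancy either:

- For a vacancy created at a higher level, she either chose her best one in step (a), or remained free when that step ended.
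- A vacancy created at a lower level has value vⱼ with j < λ.
- A vacancy in another star of level λ has value v_λ. Wanting it would make her λ-keen, contrary to Lemma 3.

**Members of columns.** By nestedness, any column lacking the agent's type is smaller than her own. Her own column is open, so she wants no integer offer. If her column has size at least 2, then pᵢ ≥ 3 and she wants no vacancy. If it has size 1, she was given her choice of vacancy in the last step.

**Agents still free after level 2.** They have pᵢ = 1, so they want no integer offer. They too were given their choice of vacancy.

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We construct a stable partition into rainbow coalitions. Instead of excluding surplus agents, we place them with agents who tolerate an oversized coalition.

It suffices to treat the case in which every agent's peak is the integer pᵢ. To see this, give peak 1 to each agent who prefers 1 to 2, and take a stable rainbow partition of the modified game. The modified agents are alone, and they refuse other types under their true preferences too. Every offer is 1 or at least 2, because a member of a pair who accepted 3/2 would have peak 1 and would leave. So the partition is stable under the true preferences.

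From now on all peaks are integers.

### 4.1 A stronger statement

For a set X of agents, let ρ(X) be the largest size of an open rainbow subset of X, or 0 if there is no nonempty one.

In a rainbow partition π, let π(i) be i's coalition and sᵢ its size. Agent j *overshoots* if sⱼ > pⱼ. By (R1) and (R2), offers other than 1 come from two sources only: open coalitions, and the coalition of an overshooter j, which may offer (sⱼ+1)/2 to j's type.

Call a rainbow partition of X *good* if:

- **(G1)** It is stable, and all its coalitions have size at most ρ(X)+1.
- **(G2)** If j overshoots and i ≠ j has the same type, then sᵢ ≽ᵢ sⱼ. The preference is strict if π(i) contains an overshooter.
- **(G3)** If j overshoots, the other members of π(j) do not overshoot, and their types occur in every open coalition of π of size sⱼ−1.

We prove by induction on |X| that every X has a good partition. The empty set is trivial.

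Call a rainbow coalition *exact* if its size equals the least peak of its members.

**Lemma 5.** *Suppose Y is obtained from X by removing disjoint exact coalitions, each of size greater than ρ(Y). Adding them to a good partition of Y gives a good partition of X.*

*Proof.* An exact coalition S is not open and has no overshooter, so nobody can deviate to it. Removing one member makes it open, so |S| ≤ ρ(X)+1. Its members weakly prefer |S| to all values at most ρ(Y)+1. These values include all offers and all coalition sizes in the partition of Y. Conditions (G1)–(G3) follow. ∎

### 4.2 Two reductions

Fix a nonempty X and put t = ρ(X). Call an agent *high* if her peak exceeds t, and *low* otherwise. List the low agents as w₁, w₂, … in order of nonincreasing peak.

The high agents have at least t types. If they have more, take a rainbow set of t+1 of them. It is not open, so it is exact, and Lemma 5 and induction finish the proof. So assume that **the high agents have exactly t types**. In particular t ≥ 1. Call these the *high types*.

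Next suppose that, for some r ≥ 1, we can form disjoint rainbow coalitions S₁, …, S_r, where S_a consists of w_a and high agents and has size equal to w_a's peak. These coalitions are exact. Let p be the peak of w_r.

Every remaining agent with peak greater than p is high. So if the remaining high agents have fewer than p types, the remaining set has ρ < p, and again Lemma 5 and induction finish the proof. We may therefore assume:

**(A)** For every such r and S₁, …, S_r, the number of types among the high agents outside these coalitions is at least the peak of w_r.

We also record a consequence of (G3).

**(B)** In a good partition of a subset of X, if j overshoots and sⱼ = t+1, then her t companions are high. Hence her own type is not high.

### 4.3 Schemes

Let 1 ≤ ℓ ≤ t. In a *scheme of level ℓ*, the *leaders* are all low agents with peak at least ℓ. Each leader i has an integer *quota* qᵢ with pᵢ ≤ qᵢ ≤ t+1. She also has a *team*: a rainbow set of at most qᵢ agents, consisting of herself and high agents. Teams are disjoint.

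A team is *full* if its size equals its quota. A leader with qᵢ > pᵢ is an *absorber*. High agents in no team are *spare*. We require:

- **(S1)** The spare agents have fewer than ℓ types.
- **(S2)** Every absorber j has qⱼ ≻ⱼ ℓ.
- **(S3)** Any two distinct absorbers i, j of the same type satisfy qᵢ ≻ᵢ qⱼ.
- **(S4)** If j is an absorber, each high agent of j's type is in the team of a leader i with qᵢ ≥ qⱼ. The inequality is strict if i is an absorber.

**Lemma 6.** *If there is a scheme of level ℓ, there is one in which all teams are full.*

*Proof.* Call a scheme of level ℓ *lean* if it minimizes the sum of the quotas.

*Step 1: in a lean scheme, every absorber's team is full.* Otherwise, choose a lean scheme and an absorber i with a non-full team, with qᵢ as small as possible. Try lowering qᵢ by one.

This preserves (S1) and (S2), since the quota moves towards i's peak. It also preserves (S3). Indeed, let j be another absorber of i's type. Agent i's own comparison only improves. If qⱼ < qᵢ, then (P) gives qⱼ < pᵢ ≤ qᵢ−1, so qⱼ ≻ⱼ qᵢ−1. If qⱼ > qᵢ, then (P) gives qⱼ ≻ⱼ qᵢ ≻ⱼ qᵢ−1.

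By leanness, the change must violate (S4). So i's team contains a high agent of the type of some absorber j with qⱼ = qᵢ−1. Keep the original quotas.

By the choice of i, the team of j is full and contains qᵢ−2 high agents. None has j's type, and by (S4) none has i's type. The team of i has at most qᵢ−2 high agents, one of them of j's type. Hence some high agent in j's team has a type missing from i's team. Move her there.

She moves to a larger quota, so the result is a lean scheme. In it, j has a non-full team and qⱼ < qᵢ, a contradiction.

*Step 2: filling the other teams.* Choose a lean scheme whose sequence of team sizes, in the order w₁, w₂, …, is lexicographically largest. Suppose w is the first leader with a non-full team. By Step 1, q_w = p_w.

Suppose some absorber has quota greater than p_w, and let j be one with the least such quota. Her team has at least p_w high agents, so one of them, h, has a type missing from w's team. Move h there. If h has the type of an absorber a, then q_a < qⱼ by (S4), and so q_a ≤ p_w. The result is therefore a lean scheme that contradicts Step 1.

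So all absorbers have quota at most p_w. The leaders before w are then not absorbers, and their team sizes equal their peaks. By (A), the high agents outside those teams have at least p_w types. If w = w₁, this holds because p_w ≤ t.

One of these high agents has a type missing from w's team. Moving her there preserves (S1)–(S4) and increases the sequence lexicographically, a contradiction. ∎

The next lemma extracts teams from a good partition.

**Lemma 7.** *Let π be a good partition of Y ⊆ X. Let H consist of the high agents of Y, possibly together with one agent z ∈ Y such that t+1 ≻_z s_z. Let C be a largest coalition of π contained in H, or ∅ if there is none, and put m = |C|+1.*

*Then C is open. The high agents of Y whose types do not occur in C can be assigned to teams, with quotas, led by agents of Y∖H with peaks at least m, so that:*

1. *every absorber j overshoots in π and satisfies qⱼ = sⱼ ≻ⱼ m;*
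2. *(S3) holds, and (S4) holds for the high agents of Y.*

*Proof.* All coalitions of π have size at most t+1. So no high agent overshoots, and (P) gives s_z < min(p_z, t+1). If C contains only high agents, then |C| ≤ t. In either case C is open, and each of its members prefers every integer in [m, t+1] to |C|.

Let h be a high agent of Y whose type does not occur in C. Since C offers her m, stability gives s_h ≥ m. Hence π(h) is not contained in H.

In each coalition containing such agents h, choose a member i ∉ H, taking the overshooter if there is one. Assign those agents to i, and set qᵢ = max(pᵢ, sᵢ).

If i does not overshoot, then pᵢ ≥ sᵢ ≥ m.

If i overshoots, then sᵢ ≠ m. This follows from (G3) if C ≠ ∅, and from sᵢ > 1 otherwise. So sᵢ > m. By (G2), i's type does not occur in C, since a member of C would prefer sᵢ to her own coalition size. Stability now gives sᵢ ≻ᵢ m, and (P) gives pᵢ > m.

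Condition (S3) follows from (G2). For (S4), let h be a high agent of Y with the type of an absorber j. This type does not occur in C, so h has been assigned. Her team's quota is at least s_h. By (G2), s_h ≥ sⱼ, strictly if her leader is an absorber. ∎

### 4.4 Either we are done or a scheme exists

Let E be a rainbow set of t high agents. By induction, take a good partition π of X∖E.

**Case 1: no agent z of a non-high type has t+1 ≻_z s_z.** We claim that adding E to π gives a good partition of X.

Nobody wants to join E. Every open coalition of size t contains all high types. By (B), every overshooter of a high type has coalition size at most t. So all offers to members of E are at most t, which gives (G1), and (G2) holds for them. Finally, (B) gives (G3) for the new open coalition E.

**Case 2: such an agent z exists.** She is low. Apply Lemma 7 to π with z ∈ H. Let ℓ be one more than the number of high agents in C, so ℓ ≤ m ≤ t+1.

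If z ∈ C, then s_z = ℓ. Otherwise C offers ℓ to z. In both cases

t+1 ≻_z s_z ≽_z ℓ.

Hence ℓ ≤ t, and p_z > ℓ by (P).

Take the teams from Lemma 7. Give z the team E ∪ {z} and quota t+1. Give every other leader a singleton team, with quota equal to her peak. This is a scheme of level ℓ:

- (S1) holds because spare agents have only the ℓ−1 high types that occur in C.
- (S2) was just shown for z. Every other absorber j has qⱼ ≻ⱼ m ≽ⱼ ℓ.
- (S3) needs checking only for z and another absorber j of her type. By (G2), t+1 ≻_z s_z ≽_z qⱼ. So pⱼ < qⱼ < t+1, and j prefers qⱼ to t+1.
- (S4) holds for the members of E by (B). No high agent has z's type.

### 4.5 From a scheme to a good partition

Let ℓ now be the **least** level at which a scheme exists. By Lemma 6, take a scheme of this level with full teams.

Let Y consist of the spare agents and the low agents with peak less than ℓ. Since z is a leader, Y ≠ X. By (S1), ρ(Y) < ℓ. By induction, Y has a good partition σ. All its coalition sizes and offers are at most ℓ.

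**Claim.** *If y ∈ Y has the type of an absorber, then y is low and her coalition size in σ satisfies s_y ≽_y ℓ.*

*Proof.* By (S4), no spare agent has y's type, so y is low. Apply Lemma 7 to σ, with H the set of spare agents. The resulting coalition C offers m ≤ ℓ to y. If the claim fails, then m < ℓ.

Add the teams from Lemma 7 to the existing teams. Give each other low agent with peak in [m, ℓ) a singleton team, with quota equal to her peak. We check that this is a scheme of level m.

Condition (S1) is immediate. For (S2), an old absorber i has qᵢ ≻ᵢ ℓ ≻ᵢ m, and Lemma 7 covers the new absorbers.

Every new absorber j has qⱼ ≤ ℓ. So for an old absorber i we have qᵢ ≻ᵢ ℓ ≽ᵢ qⱼ. We also have pⱼ < qⱼ < qᵢ, so qⱼ ≻ⱼ qᵢ. This gives (S3).

Old quotas are at least ℓ, and those of old absorbers exceed ℓ. With Lemma 7, this gives (S4) for the new absorbers. For the old absorbers (S4) is unchanged.

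This contradicts the minimality of ℓ. ∎

We now show that the teams together with σ form a good partition of X. All sizes are at most t+1. No team is open, and the overshooters in teams are exactly the absorbers.

Every team member weakly prefers her team's size to every value at most ℓ. For absorbers this follows from (S2) and (P). For the others it holds because their team's size lies between ℓ and their peak. The preference is strict in an absorber's team. So no team member wants to go alone or join a coalition of σ, and (G2) holds for the overshooters of σ.

For (G3), the companions of an absorber j are high and do not overshoot. There is no open coalition of size qⱼ−1, because qⱼ−1 ≥ ℓ.

It remains to consider an absorber j and an agent i ≠ j of her type. We must verify (G2), and show that i cannot deviate to j's team, where she would get x = (qⱼ+1)/2 < qⱼ.

- **i is high.** By (S4), her team's size lies between qⱼ and her peak, and exceeds qⱼ if her leader is an absorber. So (G2) holds and she does not want x.
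- **i is a leader but not an absorber.** She is at her peak, and her team has no overshooter.
- **i is an absorber.** Then (G2) is (S3). If qᵢ > qⱼ, then (P) gives qᵢ ≻ᵢ qⱼ ≻ᵢ x. If qᵢ < qⱼ, then j prefers qⱼ to every value at most qᵢ. So j accepts i only if x > qᵢ, and then i prefers qᵢ to x.
- **i ∈ Y.** By the Claim, pᵢ < ℓ and sᵢ ≽ᵢ ℓ ≻ᵢ qⱼ, which gives (G2). By (S2), j accepts i only if x > ℓ, and then sᵢ ≽ᵢ ℓ ≻ᵢ x.

The partition is good. This completes the induction and proves Theorem 2. ∎

## 5. What remains open

We conjecture that every k-HDG with strict single-peaked preferences has an individually stable partition. By Theorem 1, a counterexample would need at least four types and would stop being a counterexample after deleting at most k−3 suitably chosen agents. By Theorem 2, it would also need an agent who prefers share 1/2 to share 1 and whose ideal share is not a unit fraction.
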